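\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\Sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZSym}[1]{Z(\mathbb{C}\mathfrak{S}_{#1})}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\spn}{span}

\title[Multi-star factorisations and the transitivity operator]
{Multi-star factorisations and the image of the transitivity operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Campion Loth and Rattan found a bijection between transitive star
factorisations and the monotone double Hurwitz factorisations that begin with a
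full cycle. They also proved that the transitive part of a symmetric function of
the Jucys--Murphy elements is central, and asked what these transitive parts
generate. We strengthen both theorems. We extend the bijection from full cycles
to every cycle type, which yields a common refinement of the centrality of star
and of monotone factorisations. We then show that every central element is a
transitive part, and we find the optimal degree for every conjugacy class: the
sum of a class of $\Sym{n}$ with $\ell$ cycles is the transitive part of a
symmetric function of degree $n+\ell-2$, and of none of smaller degree.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A family of factorisations in the symmetric group is called \emph{central} when
the number of its members with a given product depends only on the cycle type of
that product. Monotone factorisations and transitive star factorisations are
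central, although each is defined by treating the symbols unequally. Campion
Loth and Rattan \cite{CLR} explained this bijectively, and placed it in the
setting of a transitive version of Jucys' theorem. In this paper we remove the
restriction to full cycles from their bijection, and we prove the converse of
their transitive theorem, with the best possible control of degrees.

Sections \ref{sec:basics} to \ref{sec:star} fix notation and recall what is
known. We state our results in Section \ref{sec:main} and compare them with
earlier work in Section \ref{sec:connect}. The proofs occupy Sections
\ref{sec:bij} to \ref{sec:indep}, and Section \ref{sec:open} lists what remains
open.

\subsection{Basics and notation}\label{sec:basics}
Permutations of $[n]=\{1,\dots,n\}$ are multiplied from left to right, and
$c(\omega)$ is the number of cycles of $\omega\in\Sym n$. For a partition
$\mu\vdash n$ with $\ell(\mu)$ parts, $C_\mu$ is the conjugacy class of type
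$\mu$ and $K_\mu$ is the sum of its elements. The $K_\mu$ form a basis of the
centre $\ZSym n$. Square brackets extract coefficients, and $|\Aut\mu|$ is the
product of the factorials of the multiplicities of the parts of $\mu$.

Let $\Lambda$ be the algebra of symmetric functions over $\CC$, with the usual
bases $e_\lambda$, $h_\lambda$, $p_\lambda$, $m_\lambda$ \cite{Mac}. We write
$\Lambda^k$ for its homogeneous part of degree $k$, and $\Lambda^{\le k}$ for the
functions of degree at most $k$. The \emph{Jucys--Murphy elements}
$J_i=\sum_{j<i}(j\,i)$ commute, and $f(\Xi_n)$ means $f(J_1,\dots,J_n)$. The
following is classical \cite{Juc,Mur}; see also \cite{FH}.

\begin{theorem}\label{thm:jm}
The element $e_k(\Xi_n)$ is the sum of the permutations with $n-k$ cycles.
Every $f(\Xi_n)$ is central, and
\[
 \{f(\Xi_n): f\in\Lambda^{\le k}\}=\spn\{K_\mu : n-\ell(\mu)\le k\}.
\]
\end{theorem}

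\subsection{Monotone factorisations}\label{sec:mono}
A \emph{word} is a sequence of transpositions
$w=(a_1\,b_1)\cdots(a_m\,b_m)$, called its \emph{letters}, written with
$a_i<b_i$. It is a \emph{factorisation} of its product. It is \emph{monotone} if
$b_1\le\dots\le b_m$. The \emph{orbits} of a sequence of permutations are the
orbits on $[n]$ of the group that it generates, and the sequence is
\emph{transitive} if there is one orbit. By the Riemann--Hurwitz formula, a
transitive factorisation of $\omega$ into transpositions has length
\begin{equation}\label{eq:RH}
 n+c(\omega)-2+2g
\end{equation}
for an integer $g\ge0$, its \emph{genus}.

For $\alpha\vdash n$, let $MD^\alpha_k(\omega)$ be the set of pairs $(\sigma,w)$
in which $\sigma\in C_\alpha$, the word $w$ is monotone of length $k$, and
$\sigma w=\omega$. These are the \emph{monotone double Hurwitz factorisations of
type $\alpha$}, and there are $[\omega]K_\alpha h_k(\Xi_n)$ of them. A
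transitive one has genus $g$ when $k=\ell(\alpha)+c(\omega)-2+2g$.

\subsection{Star factorisations and the transitivity operator}\label{sec:star}
A \emph{star factorisation} is a transitive word all of whose letters contain
$n$. Star factorisations are central, by Irving and Rattan \cite{IR} in genus
zero and by Goulden and Jackson \cite{GJ09} in general.

For $f\in\Lambda$, expand $f(\Xi_n)$ as a linear combination of words, discard
those that are not transitive, and multiply out the rest. The result is denoted
by $T_n(f)$. Given a set partition $\pi$ of $[n]$ with $|\pi|$ blocks, let
$J_i^\pi$ be the sum of the $(j\,i)$ with $j<i$ in the block of $i$, and put
$\Xi_\pi=(J_1^\pi,\dots,J_n^\pi)$. The words whose orbits refine $\pi$
contribute $f(\Xi_\pi)$, so M\"obius inversion gives
\begin{equation}\label{eq:mobius}
 T_n(f)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\,f(\Xi_\pi).
\end{equation}
In particular, the order in which the $J_i$ are multiplied does not matter.
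Star factorisations of length $m$ are counted by $T_n(p_m)$.

The main results of \cite[Theorems 4, 6 and 11]{CLR} are as follows.

\begin{theorem}[Campion Loth and Rattan]\label{thm:clr}\leavevmode
\begin{enumerate}
\item[(a)] The star factorisations of $\omega$ of length $n-1+k$ are in
bijection with $MD_k^{(n)}(\omega)$.
\item[(b)] For every $f\in\Lambda$, the element $T_n(f)$ is central.
\end{enumerate}
\end{theorem}

Question 12 of \cite{CLR} asks which subalgebra of $\ZSym n$ the elements
$T_n(f)$ generate.

\subsection{Main results}\label{sec:main}
A \emph{multi-star factorisation} of $\omega$ is a pair $(R,w)$, where
$R\subseteq[n]$ is a set of \emph{roots} and $w$ is a monotone factorisation of
$\omega$, such that
\begin{enumerate}
\item[R1.] the larger entry of every letter is a root;
\item[R2.] every symbol that is not a root occurs in some letter.
\end{enumerate}
A non-root $i$ is \emph{attached} to the root $r$ if the first letter containing
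$i$ is $(i\,r)$. If $d_r$ symbols are attached to $r$, then the numbers $d_r+1$,
for $r\in R$, form a partition of $n$, the \emph{type} of $(R,w)$. Let
$A^\alpha_m(\omega)$ be the set of multi-star factorisations of $\omega$ of type
$\alpha$ and length $m$. Type $(n)$ gives the star factorisations, and type
$(1^n)$ gives all monotone factorisations. Our first theorem extends Theorem
\ref{thm:clr}(a) to every type.

\begin{theorem}\label{thm:bij}
For all $\alpha\vdash n$, $\omega\in\Sym n$ and $k\ge0$, there is an explicit
bijection
\[
 \Gamma:A^\alpha_{n-\ell(\alpha)+k}(\omega)\longrightarrow MD^\alpha_k(\omega)
\]
that preserves orbits. In particular, it preserves transitivity and genus.
\end{theorem}

A monotone word has a smallest set of roots satisfying R1 and R2. It consists
of the larger entries together with the symbols that do not occur. The type for
this choice of roots is the \emph{type of the word}.

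\begin{corollary}\label{cor:central}
For every $\beta\vdash n$ and $m\ge0$, the monotone factorisations of type
$\beta$ and length $m$ are central. So are the transitive ones among them.
\end{corollary}

The case $\beta=(n)$ is the centrality of star factorisations, and the sum over
$\beta$ is the centrality of monotone factorisations.

Our principal result is the full transitive analogue of Theorem \ref{thm:jm}.
It says that the lower bound on length in \eqref{eq:RH} is the only restriction
on the image of $\Lambda^{\le k}$.

\begin{theorem}\label{thm:image}
For all $n\ge1$ and $k\ge0$,
\[
 T_n(\Lambda^{\le k})=\spn\{K_\mu:\mu\vdash n,\ n+\ell(\mu)-2\le k\}.
\]
\end{theorem}

\begin{corollary}\label{cor:onto}
The map $T_n:\Lambda\to\ZSym n$ is onto. For each $\mu\vdash n$, the least
degree of a symmetric function $f$ with $T_n(f)=K_\mu$ is $n+\ell(\mu)-2$.
Degree $2n-2$ is necessary and sufficient to obtain the whole centre.
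\end{corollary}

Thus the answer to Question 12 of \cite{CLR} is the whole centre, and no
products are needed. For example, $T_4(p_4)=3K_{31}+4K_{22}$ and
$T_4(p_1^4)=81K_{31}+96K_{22}$, so that
\[
 K_{31}=\tfrac19T_4(p_1^4-24p_4),\qquad K_{22}=\tfrac1{12}T_4(27p_4-p_1^4).
\]

Surjectivity alone has a short proof, given in Section \ref{sec:first}. The
exact degrees take more work. The degree statement in Theorem \ref{thm:jm}
comes from a triangular matrix, but already in this example no coefficient
vanishes. We find a triangular matrix only after expanding around the classical
Hurwitz numbers and using the reciprocals of the cycle lengths as coordinates.

\subsection{Connections to earlier work}\label{sec:connect}
The proof of Theorem \ref{thm:bij} builds directly on \cite{CLR}. Both the
device of moving first occurrences to the front and the reordering in Lemma
\ref{lem:order} come from there. The new ingredient is the notion of type, under
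which the roots become the largest elements of the cycles of an arbitrary
permutation.

Coulter, Do and Moskovsky \cite{CDM} count transitive monotone factorisations
by the number of distinct larger entries. They prove with a cut-and-join
recursion that the resulting polynomials are palindromic. Equality of the two
extreme coefficients amounts to the numerical form of Theorem
\ref{thm:clr}(a). Theorem \ref{thm:bij} keeps track of a whole partition, and we
recover their symmetry from it in Section \ref{sec:bij}. Li and Liu \cite{LL}
also use concatenations of stars, to count genus zero factorisations of the
identity supported on quasi-threshold graphs. F\'eray \cite{Fer} gave an
algebraic explanation of the centrality of $T_n(p_m)$.

The coefficients of $T_n(f)$ are connected weighted Hurwitz numbers, for which
closed formulae are known \cite{BDKS}. Theorem \ref{thm:image} is equivalent to
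a linear independence statement for these numbers in genus zero (Proposition
\ref{prop:indep}), which we have not found in the literature. We use the vertex
operator of Lascoux and Thibon \cite{LT}. The system \eqref{eq:system} is a form
of the known spectral curve for weighted double Hurwitz numbers \cite{Tak,BCCG},
and we derive the consequence that we need from scratch. Lagrange inversion has
long been used for Hurwitz numbers; see \cite{GJ97}.

\section{A bijection between multi-star and monotone double Hurwitz
factorisations}\label{sec:bij}

For a total order $\prec$ on $[n]$, a word is \emph{$\prec$-monotone} if it is
monotone when $\prec$ replaces the natural order. Its \emph{block} at $x$
consists of its letters $(a\,x)$ with $a\prec x$. The next lemma is
\cite[Theorem 7 and Corollary 8]{CLR}. We recall the construction because we
need to know that it preserves orbits.

\begin{lemma}\label{lem:order}
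For each order $\prec$ there is a bijection from $\prec$-monotone words to
monotone words that preserves length, product and orbits.
\end{lemma}

\begin{proof}
It suffices to exchange two consecutive symbols $p\prec q$ in the order. Let $u$
and $v$ be the blocks at $p$ and $q$. The product of $u$ fixes $q$ and permutes
the symbols preceding $q$. Conjugating each letter of $v$ by it therefore
rewrites $uv$, reversibly, as $v'u$, where $v'$ is again a block at $q$. Write
\[
 v'=v_0\,(p\,q)\,v_1\cdots(p\,q)\,v_t,
\]
where no $v_i$ contains $p$. Let $\bar v_i$ be $v_i$ with $q$ replaced by $p$.
Since $(p\,q)(a\,q)=(a\,p)(p\,q)$, the word $v'u$ has the same product as
\[
 v_0\cdot\bar v_1\,(p\,q)\cdots\bar v_t\,(p\,q)\,u .
\]
In the new order, this is a block at $q$ followed by a block at $p$. Every such
pair of blocks has exactly one expression of this form, so the map is a
bijection. Each step conjugates a letter by other letters of the word, so the
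generated group is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bij}]
Let $(R,w)$ have type $\alpha$. Mark the first letter containing each non-root,
so that $n-\ell(\alpha)$ letters are marked. Suppose that $i_1,\dots,i_d$ are
attached to $r$, in order of first occurrence, and put $i_{d+1}=r$. The block of
$w$ at $r$ is
\begin{equation}\label{eq:block}
 u_1\,\underline{(i_1\,r)}\,u_2\,\underline{(i_2\,r)}\cdots
 u_d\,\underline{(i_d\,r)}\,u_{d+1},
\end{equation}
where the $u_j$ are unmarked. The marked letters in \eqref{eq:block} multiply to
the cycle $(i_1\,i_2\cdots i_d\,r)$, whose largest element is $r$. Hence the
product $\sigma$ of all marked letters lies in $C_\alpha$, and $R$ is the set of
largest elements of its cycles. Write each cycle of $\sigma$ with its largest
element last, and list the cycles by increasing largest element. Reading the
symbols from left to right defines an order $\prec$, which depends only on
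$\sigma$.

A letter of $u_j$ has the form $(a\,r)$, where $a$ is either a root smaller than
$r$ or a non-root that has already occurred. These are exactly the symbols
$a\prec i_j$. Now move all marked letters to the front, conjugating each
unmarked letter by the product of the marked letters that were to its right. For
a letter $(a\,r)$ of $u_j$, that product fixes $a$ and sends $r$ to $i_j$, so
the letter becomes $(a\,i_j)$. We obtain $\omega=\sigma w'$, where $w'$ is
$\prec$-monotone and its block at $i_j$ is the image of $u_j$. Conjugating by
marked letters does not change the generated group, and the orbits of the
marked letters are the cycles of $\sigma$. So $(\sigma,w')$ has the same orbits
as $w$.

Conversely, let $\sigma\in C_\alpha$ determine $\prec$ as above, and let $w'$ be
$\prec$-monotone. Let $R$ be the set of largest elements of the cycles of
$\sigma$. For each cycle $(i_1\cdots i_d\,r)$ with $r\in R$, obtain $u_j$ from
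the block of $w'$ at $i_j$ by changing $i_j$ to $r$, and form the word
\eqref{eq:block}. Every symbol $a\prec r$ satisfies $a<r$, so concatenating
these words by increasing $r$ gives a monotone word. It satisfies R1 and R2, and
the underlined letters are the first occurrences of the non-roots. The two
constructions are inverse to each other.

Finally, define $\Gamma(R,w)=(\sigma,w'')$, where $w''$ is the image of $w'$
under the bijection of Lemma \ref{lem:order} for the order $\prec$.
\end{proof}

For example, let $R=\{3,5\}$ and
$w=\underline{(1\,3)}(1\,3)(3\,5)\underline{(4\,5)}(1\,5)\underline{(2\,5)}$.
Then $\sigma=(1\,3)(4\,2\,5)$, the order is $1\prec3\prec4\prec2\prec5$, and
$w'=(1\,3)(3\,4)(1\,2)$.

\begin{proof}[Proof of Corollary \ref{cor:central}]
Conjugating a member of $MD^\alpha_k(\omega)$ and then applying Lemma
\ref{lem:order} gives a bijection onto $MD_k^\alpha(\gamma)$ that preserves
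transitivity, for any conjugate $\gamma$ of $\omega$. By Theorem \ref{thm:bij},
$|A^\alpha_m(\omega)|$ is therefore a class function of $\omega$.

Let $N_\beta(\omega)$ count the monotone factorisations of $\omega$ of type
$\beta$ and length $m$. The possible sets of roots for a word arise from the
smallest one by promoting any set of non-roots. A promoted symbol leaves its
root and forms a part of size one, and no other attachment changes. Hence
\[
 |A^\alpha_m(\omega)|=N_\alpha(\omega)
 +\sum_{\ell(\beta)<\ell(\alpha)}c_{\alpha\beta}N_\beta(\omega),
\]
with integers $c_{\alpha\beta}$ that do not depend on $\omega$. By induction on
$\ell(\alpha)$, each $N_\alpha$ is a class function. The same argument applies
to transitive words.
\end{proof}

We can now recover the symmetry of \cite{CDM}. Let $n\ge2$, and let $B_r$ count
the transitive monotone factorisations of $\omega$ of length $m$ with $r$
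distinct larger entries. There are $\sum_r\binom{n-r}{j}B_r$ transitive
multi-star factorisations of this length with $j$ non-roots. By Theorems
\ref{thm:bij} and \ref{thm:jm}, this number is $[\omega]T_n(e_jh_{m-j})$,
because the orbits of a word in $e_j(\Xi_n)$ are the cycles of its product.
Since $e_jh_{m-j}=\sum_{\lambda\vdash m}\binom{\ell(\lambda)}{j}m_\lambda$, it
also equals $\sum_r\binom rjB_r$. This holds for all $j$, so $B_r=B_{n-r}$.

\section{A first proof that the transitivity operator is onto}\label{sec:first}

For a set partition $\pi$ of $[n]$, let $\Sigma_\pi$ be the sum of the
permutations that preserve each block. Let $\mathbf c_\pi$ be the multiset union
of the sets $\{0,1,\dots,|P|-1\}$ over the blocks $P$ of $\pi$.

\begin{proposition}\label{prop:rows}
Put $E=e_0+e_1+\dots+e_{n-1}$. For every $f\in\Lambda$,
\[
 T_n(Ef)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\,f(\mathbf c_\pi)\,\Sigma_\pi .
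\]
Consequently $T_n(E\Lambda)=\ZSym n$.
\end{proposition}

\begin{proof}
Since $J_1^\pi=0$, we have $E(\Xi_\pi)=\prod_i(1+J_i^\pi)$, and this is
$\Sigma_\pi$ by Theorem \ref{thm:jm} applied to each block. Multiplication by
$J_i^\pi$ scales $\Sigma_\pi$ by the number of symbols smaller than $i$ in its
block. The formula now follows from \eqref{eq:mobius}.

The multiset $\mathbf c_\pi$ determines the block sizes of $\pi$, and symmetric
functions separate multisets of size $n$. So for $\lambda\vdash n$ we may choose
$f$ with $f(\mathbf c_\pi)=1$ when $\pi$ has block sizes $\lambda$, and
$f(\mathbf c_\pi)=0$ otherwise. Then $T_n(Ef)$ is a nonzero multiple of
$K_\lambda$ plus a combination of classes with more cycles. These elements form
a basis of the centre.
\end{proof}

\section{The generating series in genus zero}\label{sec:series}

Take indeterminates $s=(s_1,s_2,\dots)$ and $q=(q_1,q_2,\dots)$, and put
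\[
 S(z)=\sum_{k\ge1}s_kz^k,\qquad V(x)=\sum_{m\ge1}q_mx^m,\qquad
 D=\sum_{m\ge1}mq_m\frac{\partial}{\partial q_m}.
\]
We write $\partial_k=\partial/\partial s_k$ for $k\ge1$, and $\partial_0=D$.
Products such as $q_\mu=q_{\mu_1}q_{\mu_2}\cdots$ are indexed by partitions. For
$\mu\vdash n$, define
\begin{equation}\label{eq:Fmu}
 F_\mu=\sum_{\lambda\vdash n+\ell(\mu)-2}
 \frac{s_\lambda}{|\Aut\lambda|}\,[K_\mu]T_n(p_\lambda),
 \qquad
 F=\sum_{n\ge1}\sum_{\mu\vdash n}\frac{|C_\mu|}{n!}F_\mu\,q_\mu .
\end{equation}
In this section we work in rings of the form $\CC[x,x^{-1}][[s,q]]$. The symbol
$\CT$ takes the constant term in the Laurent variable, and $[\,\cdot\,]_{\ge0}$,
$[\,\cdot\,]_{<0}$ and so on keep the indicated powers of it.

Let $\ch$ be the linear map that sends each $\omega\in C_\mu$ to $q_\mu$.
Lascoux and Thibon \cite[Section 3.2]{LT} proved that, for $K\in\ZSym n$,
\begin{equation}\label{eq:LT}
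 \ch\Big(\sum_{i=1}^ne^{tJ_i}K\Big)
 =\frac{(W-1)\ch K}{(e^t-1)(1-e^{-t})},
\end{equation}
where
\[
 W=\CT\,\exp\Big(\sum_{m\ge1}\frac{e^{mt}-1}{m}q_mx^m\Big)
 \exp\Big(\sum_{m\ge1}(1-e^{-mt})x^{-m}\frac{\partial}{\partial q_m}\Big).
\]

\begin{lemma}\label{lem:HJ}
Put $U_m=m\,\partial F/\partial q_m$ and $L=V(x)+\sum_{m\ge1}U_mx^{-m}$. Then
\begin{equation}\label{eq:HJ}
 \partial_kF=\frac{\CT L^{k+2}}{(k+1)(k+2)}\qquad(k\ge0).
\end{equation}
\end{lemma}

\begin{proof}
Let $f=\exp(\sum_ks_kp_k)$, and put
\[
 Z=\sum_{n\ge0}\frac{\ch f(\Xi_n)}{n!},\qquad
 H=\sum_{n\ge1}\frac{\ch T_n(f)}{n!}.
\]
The element $f(\Xi_n)=\prod_ie^{S(J_i)}$ is a weighted sum of monotone words.
Such a word is determined by its restrictions to its orbits, and its weight is
the product of their weights. So $Z=e^H$ by the exponential formula. By
\eqref{eq:LT},
\[
 \sum_{k\ge0}\frac{t^k}{k!}\partial_kZ=\frac{(W-1)Z}{(e^t-1)(1-e^{-t})}.
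\]
Substitute $s_k\mapsto\hbar^ks_k$, $q_m\mapsto\hbar^{-m-1}q_m$,
$t\mapsto\hbar t$ and $x\mapsto\hbar x$. By \eqref{eq:RH}, the series $H$
becomes $\hbar^{-2}F+O(1)$. The second exponential in $W$ becomes the shift
\[
 q_m\mapsto q_m+\hbar(1-e^{-m\hbar t})x^{-m}=q_m+\hbar^2tmx^{-m}+O(\hbar^3),
\]
and the first becomes $\exp(tV+O(\hbar))$. Hence $Z^{-1}WZ$ becomes
$\CT e^{tL}+O(\hbar)$. Dividing by $Z$ and comparing coefficients of
$\hbar^{-2}$ gives $\sum_kt^k\partial_kF/k!=t^{-2}(\CT e^{tL}-1)$.
\end{proof}

We solve \eqref{eq:HJ} by means of the system
\begin{equation}\label{eq:system}
 y=z+[V(\Phi)]_{\le0},\qquad a=[S(y)]_{\ge0},\qquad \Phi=e^a/z,
\end{equation}
for $y=z+\sum_{j\ge0}y_jz^{-j}$ and $a=\sum_{j\ge0}a_jz^j$ in
$\CC[z,z^{-1}][[s,q]]$. Every term of $V$ or $S$ has a factor $q_m$ or $s_k$, so
iteration gives a unique solution.

\begin{lemma}\label{lem:y0}
We have $y_0=\sum_{k\ge0}(k+1)s_{k+1}\,D\,\partial_kF$.
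\end{lemma}

\begin{proof}
Write $\theta=z\,\partial/\partial z$. The substitution $x=\Phi$ reduces to
$x=1/z$ at $s=0$, so it is an isomorphism from $\CC[x,x^{-1}][[s,q]]$ to
$\CC[z,z^{-1}][[s,q]]$. Since $1/\Phi=ze^{-a}$, it matches the series having
only negative powers of $x$ with those having only positive powers of $z$.
Define $L^*$ by $L^*(\Phi)=y$. By \eqref{eq:system}, $y-V(\Phi)$ has only
positive powers of $z$, so
\[
 L^*=V(x)+\sum_{m\ge1}U_m^*x^{-m}
\]
for some $U_m^*$. We first show that $L^*=L$.

For $m\ne0$ we have $\Phi^m(1-\theta a)=-\theta(\Phi^m)/m$. It follows that
\begin{equation}\label{eq:CT}
 \CT A(x)=\CT\big(A(\Phi)(1-\theta a)\big)
\end{equation}
for every series $A$. Let $\delta$ be the derivative with respect to one of the
$s_k$ or $q_m$, and put $\Omega_\delta=(\delta L^*)(\Phi)\,(1-\theta a)$.
Applying $\delta$ and $\theta$ to $L^*(\Phi)=y$ gives
\[
 \Omega_\delta=\delta y\,(1-\theta a)+\delta a\,\theta y .
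\]
Writing $a=S(y)-\tilde a$, where $\tilde a=[S(y)]_{<0}$, turns this into
\[
 \Omega_\delta=\delta y\,(1+\theta\tilde a)-\delta\tilde a\,\theta y
 +(\delta S)(y)\,\theta y .
\]
The first two terms have no positive powers of $z$, so
$[\Omega_\delta]_{>0}=[(\delta S)(y)\theta y]_{>0}$. On the other hand, the form
of $L^*$ shows that
$[\Omega_\delta]_{\le0}=[(\delta V)(\Phi)(1-\theta a)]_{\le0}$. Therefore
\[
 \Omega_{\partial/\partial s_k}=\frac{\theta[y^{k+1}]_{>0}}{k+1},\qquad
 \Omega_{\partial/\partial q_m}=-\frac{\theta[\Phi^m]_{<0}}{m}.
\]
By \eqref{eq:CT}, for $k\ge0$,
\begin{equation}\label{eq:flow}
 m\frac{\partial}{\partial q_m}\frac{\CT (L^*)^{k+2}}{(k+1)(k+2)}
 =\frac{m\CT(y^{k+1}\Omega_{\partial/\partial q_m})}{k+1}
 =\frac1{k+1}\sum_{j>0}j\,\big([z^j]y^{k+1}\big)\big([z^{-j}]\Phi^m\big).
\end{equation}
For $k\ge1$, the last expression is also
$\CT(\Phi^m\Omega_{\partial/\partial s_k})=\partial_kU_m^*$. So the $U^*_m$
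satisfy the same equations as the $U_m$, namely those obtained by applying
$m\,\partial/\partial q_m$ to \eqref{eq:HJ} for $k\ge1$. At $s=0$ we have
$F=q_1$ and $L=V+x^{-1}=L^*$. Induction on the number of factors $s_k$ in a
monomial now gives $L^*=L$.

Multiply \eqref{eq:flow} by $q_m$ and sum over $m$. By \eqref{eq:HJ} and
\eqref{eq:system},
\[
 (k+1)D\,\partial_kF=\sum_{j>0}jy_j\,[z^j]y^{k+1}.
\]
Multiplying by $s_{k+1}$ and summing over $k\ge0$ gives $\sum_{j>0}jy_ja_j$.
This equals $y_0$, because \eqref{eq:CT} gives
$0=\CT L=\CT\big(y(1-\theta a)\big)=y_0-\sum_{j>0}jy_ja_j$.
\end{proof}

\section{The image of the transitivity operator in each degree}\label{sec:indep}

Theorem \ref{thm:image} reduces to the following statement.

\begin{proposition}\label{prop:indep}
Fix $n\ge\ell\ge1$. The polynomials $F_\mu$, for $\mu\vdash n$ with
$\ell(\mu)=\ell$, are linearly independent over $\CC$.
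\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:image} from Proposition \ref{prop:indep}]
Let $Z_k$ be the span in the statement of the theorem, with $Z_{-1}=0$. Theorem
\ref{thm:clr}(b) and \eqref{eq:RH} give $T_n(\Lambda^{\le k})\subseteq Z_k$. The
quotient $Z_k/Z_{k-1}$ has as a basis the $K_\mu$ with $\ell(\mu)=k-n+2$, if
there are any. By Proposition \ref{prop:indep} and \eqref{eq:Fmu}, the matrix
$\big([K_\mu]T_n(p_\lambda)\big)$, with rows indexed by these $\mu$ and columns
by $\lambda\vdash k$, has independent rows. So $\Lambda^k$ maps onto
$Z_k/Z_{k-1}$, and the theorem follows by induction on $k$.
\end{proof}

Corollary \ref{cor:onto} is an immediate consequence. It remains to prove
Proposition \ref{prop:indep}. By Lemma \ref{lem:y0}, for $\mu\vdash n$,
\[
 [q_\mu]y_0=\frac{|C_\mu|}{(n-1)!}
 \Big(ns_1+\sum_{k\ge1}(k+1)s_{k+1}\partial_k\Big)F_\mu .
\]
The operator in brackets depends only on $n$. It is therefore enough to show
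that the corresponding coefficients $[q_\mu]y_0$ are linearly independent.

If $s_k$, $q_m$ and $z$ are given degrees $k$, $-m-1$ and $-1$, then $y$ and $a$
are homogeneous of degrees $-1$ and $0$. Their coefficients with respect to $q$
and $z$ are thus polynomials in $s$, and we may specialise. \emph{From now on
$s_1=1$, and $s$ stands for $(s_2,s_3,\dots)$.} Independence after this
specialisation implies independence before it. The system \eqref{eq:system}
becomes
\begin{equation}\label{eq:special}
 y_j=\sum_{m\ge1}q_m\Res_z z^{j-1-m}e^{ma(z)},\qquad
 a=z+y_0+b,\qquad b=\Big[\sum_{k\ge2}s_ky^k\Big]_{\ge0}.
\end{equation}

\subsection{A change of variable}
Introduce indeterminates $\zeta,X_0,X_1,\dots$, and assign \emph{weights} by
\[
 \mathrm{wt}(s_k)=k-1,\quad \mathrm{wt}(z)=\mathrm{wt}(\zeta)=-1,\quad
 \mathrm{wt}(X_0)=0,\quad \mathrm{wt}(X_r)=-(r+1)\ \ (r\ge1).
\]
We write $O_d$ for any series in these variables all of whose monomials have
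weight at least $d$. Let $\phi_0(\zeta)$ be the compositional inverse of
$S(z)=z+s_2z^2+\cdots$, and define $v_j$ by
\[
 \zeta/\phi_0(\zeta)=1+\sum_{j\ge1}v_j\zeta^j .
\]
The left side is $1+\sum_{j\ge1}s_{j+1}\phi_0^j$. So $v_j$ is homogeneous of
weight $j$, and it equals $s_{j+1}$ plus a polynomial in $s_2,\dots,s_j$. Every
series in $s$ can therefore be re-expanded in $v_1,v_2,\dots$, and this
preserves weights.

\begin{lemma}\label{lem:normal}
There are series $u\in\CC[[s,q]]$ and
$\hat u,\hat y_0\in\CC[X_0,X_1,\dots][[s]]$ such that the substitution
\begin{equation}\label{eq:subs}
 X_r\mapsto\sum_{m\ge1}q_me^{mu}\frac{m^{m-r}}{m!}
\end{equation}
sends $\hat u$ to $u$ and $\hat y_0$ to $y_0$, and such that
\begin{equation}\label{eq:leading}
 \hat u=X_0+\sum_{r\ge1}(-1)^rr!\,v_{r+1}X_r+O_1,\qquad
 \hat y_0=X_0+\sum_{r\ge1}\beta_rX_r+O_1,
\end{equation}
where $\beta_r\in\CC[s]$ is homogeneous of weight $r+1$.
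\end{lemma}

\begin{proof}
\textbf{Stage 1: a normal form.} We look for $u\in\CC[[s,q]]$ and
$\rho\in\CC[\zeta][[s,q]]$, with $\rho=1$ at $s=0$, such that $\phi=\zeta\rho$
satisfies $a(\phi)-\log\rho=u+\zeta$. Equivalently,
\begin{equation}\label{eq:NF}
 \phi+y_0+b(\phi)-\log\rho=u+\zeta .
\end{equation}
The left side is $\zeta+(\zeta-1)(\rho-1)+y_0+B(\zeta)$, with $B$ as defined
below. So \eqref{eq:NF} is equivalent to
\begin{equation}\label{eq:fixed}
 \rho=1-\frac{B(\zeta)-B(1)}{\zeta-1},\qquad u=y_0+B(1),\qquad
 \text{where }B=b(\phi)+\rho-1-\log\rho .
\end{equation}
Since $b$ vanishes at $s=0$, a change in the terms of $\rho$ with at least $d$
factors $s_k$, where $d\ge1$, affects only the terms of $B$ with at least $d+1$
such factors. Hence iteration from $\rho=1$ gives a unique solution.

Substitute $z=\phi(\zeta)$ in the residue in \eqref{eq:special}. Then
$z^{-m}e^{ma(z)}$ becomes $e^{mu}\zeta^{-m}e^{m\zeta}$, and we obtain
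\begin{equation}\label{eq:eta}
 y_j=\eta\big(\phi^j(1+\zeta\rho'/\rho)\big),
\end{equation}
where $\eta$ is the $\CC[[s,q]]$-linear map given by
\[
 \eta(\zeta^i)=\sum_{m\ge1}q_me^{mu}\Res_\zeta\zeta^{i-1-m}e^{m\zeta}
 =\sum_{m\ge1}q_me^{mu}\frac{m^m}{m!}\prod_{r=1}^{i-1}\Big(1-\frac rm\Big).
\]
For $i\le1$ the last product is empty.

\textbf{Stage 2: a universal solution.} Define $\hat\eta(\zeta^i)$ by expanding
that product and replacing each $m^{-r}$ by $X_r$. Thus
\begin{equation}\label{eq:etahat}
 \hat\eta(1)=\hat\eta(\zeta)=X_0,\qquad
 \hat\eta(\zeta^{r+1})=(-1)^rr!\,X_r+O_{-r}\quad(r\ge1).
\end{equation}
Consider the equations \eqref{eq:fixed} and \eqref{eq:eta}, together with the
definition of $b$ in \eqref{eq:special}, with $\hat\eta$ in place of $\eta$. Here
$\rho$ determines the $y_j$, which determine $b$, and the coefficient of $s_k$
in the formula for $b$ involves only $y_0,\dots,y_{k-1}$. The same iteration
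gives a unique solution with $\hat\rho\in\CC[\zeta,X_0,X_1,\dots][[s]]$ and
$\hat\rho=1$ at $s=0$. It includes series $\hat u$ and $\hat y_0$. The
substitution \eqref{eq:subs} turns $\hat\eta$ into $\eta$. The resulting system
again has only one solution, so \eqref{eq:subs} sends the universal solution to
the one found in Stage 1.

\textbf{Stage 3: leading terms.} We now work only with the universal solution,
and omit its hats. By \eqref{eq:etahat}, the map $\eta$ takes $O_d$ to $O_d$.
Suppose that $\rho=O_0$. Then $\phi=O_{-1}$ and $y_j=O_{-j}$, so that $y-z=O_0$.
The binomial theorem gives
\begin{equation}\label{eq:b}
 b=S(z)-z+\Big[\sum_{k\ge2}ks_kz^{k-1}(y-z)\Big]_{\ge0}+O_1,
\end{equation}
in which $S(z)-z$ has weight $-1$ and the bracket is $O_0$. So $B=O_{-1}$. The
divided difference in \eqref{eq:fixed} lowers every power of $\zeta$ by at least
one, so it is $O_0$. Thus the iteration preserves the property $\rho=O_0$, and
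the solution has this property.

Let $\phi_*$ and $u_*$ be the parts of $\phi$ and $u$ of weight $-1$. The part
of \eqref{eq:NF} of weight $-1$ reads $S(\phi_*)=u_*+\zeta$. Putting $\zeta=0$
gives $u_*=0$, and so $\phi_*=\phi_0$. It follows that
$\rho=\phi_0/\zeta+O_1$, and in particular $\rho(0)=1+O_1$. Now put $\zeta=0$ in
\eqref{eq:NF}, and use \eqref{eq:b} and \eqref{eq:eta}. Since
$1+\zeta\rho'/\rho=\zeta\phi'/\phi$ and $S'(\phi_0)\phi_0'=1$, we get
\begin{align*}
 u&=y_0+b(0)+O_1=\sum_{k\ge1}ks_ky_{k-1}+O_1\\
  &=\eta\big(S'(\phi)\,\zeta\phi'/\phi\big)+O_1=\eta(\zeta/\phi_0)+O_1 .
\end{align*}
Similarly $y_0=\eta(\zeta\phi_0'/\phi_0)+O_1$. Both $\zeta/\phi_0$ and
$\zeta\phi_0'/\phi_0$ have weight zero and constant term $1$. So
\eqref{eq:leading} follows from \eqref{eq:etahat}; note that the term in
$\zeta^1$ contributes only $O_1$.
\end{proof}

\subsection{Extracting coefficients}

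\begin{proof}[Proof of Proposition \ref{prop:indep}]
In this proof we interpret the $X_r$ as the linear forms
\[
 X_r=\sum_{m\ge1}q_m\frac{m^{m-r}}{m!}\qquad(r\ge-1),
\]
so that $DX_r=X_{r-1}$. The symbol $O_1$ stands for the image of a series in
$\CC[X_0,X_1,\dots][[s]]$ of that kind; it never involves $X_{-1}$.

By Lemma \ref{lem:normal}, the series $u$ and $y_0$ are obtained from $\hat u$
and $\hat y_0$ by the substitution $q_m\mapsto q_me^{mu}$. Replace each $q_m$ by
$t^mq_m$ and put $\xi=te^u$. Then $\xi=t\exp\hat u(\xi)$ and
$y_0=\hat y_0(\xi)$, where the argument $\xi$ indicates the substitution
$q_m\mapsto\xi^mq_m$. The series $\hat u(0)$ vanishes at $s=0$, so its
exponential is defined and invertible. Lagrange inversion gives, for
$\mu\vdash n$,
\begin{equation}\label{eq:lagrange}
 [q_\mu]y_0=\frac1n[q_\mu]\,(D\hat y_0)\,e^{n\hat u}.
\end{equation}
For $r\ge1$, replacing $X_r$ by $X_{r-1}$ raises weight. So \eqref{eq:leading}
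gives $D\hat y_0=X_{-1}(1+O_1)+O_1$, and
\begin{equation}\label{eq:integrand}
 (D\hat y_0)e^{n\hat u}=e^{nX_0}\Big(
 X_{-1}\exp\Big(n\sum_{r\ge1}(-1)^rr!\,v_{r+1}X_r\Big)+X_{-1}O_1+O_1\Big).
\end{equation}

Let $\mathcal P$ be the set of partitions of $n$ with $\ell$ parts. To a series
$A$ in $q$ we associate the function on $\mathcal P$ given by
\[
 \langle A\rangle(\mu)=\Big(\prod_{i=1}^\ell\frac{\mu_i!}{\mu_i^{\mu_i}}\Big)
 \frac{\partial^\ell A}{\partial q_{\mu_1}\cdots\partial q_{\mu_\ell}}
 \bigg|_{q=0}.
\]
This is $[q_\mu]A$ multiplied by a nonzero constant depending only on $\mu$. For
a partition $\kappa=(\kappa_1,\dots,\kappa_d)$, possibly empty, put
$\|\kappa\|=\sum_i(\kappa_i+1)$ and
\[
 M_\kappa(\mu)=\sum\mu_{i_1}^{-\kappa_1}\cdots\mu_{i_d}^{-\kappa_d},
\]
summed over all sequences of distinct indices $i_1,\dots,i_d\in[\ell]$. Let
$\mathcal M_N$ be the span of the functions $M_\kappa$ on $\mathcal P$ with
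$\|\kappa\|\le N$, and let $\mathcal M_{-1}=0$. The monomial
$X_0^jX_\kappa=X_0^jX_{\kappa_1}\cdots X_{\kappa_d}$ has weight $-\|\kappa\|$.

When we evaluate $\langle\,\cdot\,\rangle$ on a product of linear forms and
$e^{nX_0}$, each linear form must receive exactly one derivative, and each
remaining derivative contributes a factor $n$. Writing $(x)_j$ for the falling
factorial, we find
\begin{align}
 \langle X_0^jX_\kappa e^{nX_0}\rangle
 &=(\ell-d)_j\,n^{\ell-d-j}M_\kappa,\label{eq:ext1}\\
 \langle X_{-1}X_0^jX_\kappa e^{nX_0}\rangle
 &=(\ell-d-1)_j\,n^{\ell-d-j-1}\sum(n-\mu_{i_1}-\dots-\mu_{i_d})\,
 \mu_{i_1}^{-\kappa_1}\cdots\mu_{i_d}^{-\kappa_d}.\label{eq:ext2}
\end{align}
In \eqref{eq:ext2}, the factor $n-\mu_{i_1}-\dots-\mu_{i_d}$ is the sum of the
parts that remain available to $X_{-1}$. Multiplying the summand of $M_\kappa$
by $\mu_{i_1}$ either lowers $\kappa_1$ by one or, if $\kappa_1=1$, deletes that
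part at the cost of a constant factor. The same holds for the other indices.
Hence the sum in \eqref{eq:ext2} is congruent to $nM_\kappa$ modulo
$\mathcal M_{\|\kappa\|-1}$. In particular, both \eqref{eq:ext1} and
\eqref{eq:ext2} lie in $\mathcal M_{\|\kappa\|}$.

Now expand \eqref{eq:integrand} in the $v_j$, and take the coefficient of
$v_{\kappa_1+1}\cdots v_{\kappa_d+1}$, a monomial of weight $\|\kappa\|$. Its
coefficient in a series $O_1$ is a combination of monomials $X_0^jX_{\kappa'}$
with $\|\kappa'\|<\|\kappa\|$. The last two terms of \eqref{eq:integrand}
therefore contribute only to $\mathcal M_{\|\kappa\|-1}$. By
\eqref{eq:lagrange}, and \eqref{eq:ext2} with $j=0$,
\begin{equation}\label{eq:triangular}
 [v_{\kappa_1+1}\cdots v_{\kappa_d+1}]\,\langle y_0\rangle\equiv
 \frac{n^{\ell-1}}{|\Aut\kappa|}\Big(\prod_{i=1}^d(-1)^{\kappa_i}\kappa_i!\Big)
 M_\kappa\pmod{\mathcal M_{\|\kappa\|-1}}.
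\end{equation}
The scalar on the right is never zero.

Suppose that $\sum_{\mu\in\mathcal P}P_\mu\langle y_0\rangle(\mu)=0$ for some
constants $P_\mu$. By \eqref{eq:triangular} and induction on $\|\kappa\|$, we
have $\sum_\mu P_\mu M_\kappa(\mu)=0$ for every $\kappa$. The $M_\kappa$ with at
most $\ell$ parts are nonzero multiples of the monomial symmetric polynomials in
$1/\mu_1,\dots,1/\mu_\ell$. They span an algebra of functions that contains the
constants and separates the points of the finite set $\mathcal P$, so they span
all functions on $\mathcal P$. Hence every $P_\mu$ is zero. The coefficients
$[q_\mu]y_0$, for $\mu\in\mathcal P$, are therefore linearly independent, and so
are the $F_\mu$.
\end{proof}

For the empty partition $\kappa$, the congruence \eqref{eq:triangular} is an
equality. It is Hurwitz's formula
\[
 [K_\mu]T_n(p_1^{n+\ell-2})
 =(n+\ell-2)!\,n^{\ell-3}\prod_{i=1}^\ell\frac{\mu_i^{\mu_i+1}}{\mu_i!}.
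\]

\section{Open problems}\label{sec:open}

Theorem \ref{thm:image} determines the image of $\Lambda^{\le k}$. For
homogeneous functions, \eqref{eq:RH} also imposes a parity condition. Our
argument controls only the genus zero part of $T_n(\Lambda^k)$, so it does not
settle the following.

\begin{question}
Is $T_n(\Lambda^k)$ the span of the $K_\mu$ for which $k-n-\ell(\mu)+2$ is even
and nonnegative?
\end{question}

Theorem \ref{thm:image} also holds over $\mathbb Q$, since it concerns the ranks
of integer matrices. It fails over $\mathbb Z$. For instance, a function with
integer coefficients never has $T_3(f)=K_{111}$, because conjugation by $\Sym3$
acts freely on the transitive words in transpositions that factorise the
identity, and more generally on transitive tuples of permutations that are not
all powers of a $3$-cycle, while the remaining transitive tuples form orbits of
size two. Thus $[K_{111}]T_3(e_\lambda)$ is always even.

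\begin{question}
Which lattice in $\ZSym n$ is the image of the symmetric functions with integer
coefficients?
\end{question}

Finally, the proof of Theorem \ref{thm:bij} is bijective, but Corollary
\ref{cor:central} uses a triangular inversion and Theorem \ref{thm:image} is
proved algebraically.

\begin{question}
Is there a direct bijective proof of Corollary \ref{cor:central}? Is there a
combinatorial description of a function $f$ of degree $n+\ell(\mu)-2$ with
$T_n(f)=K_\mu$?
\end{question}

\end{document}
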